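\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Met}{\operatorname{Met}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Geometric realizations of the categorical associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We realize every categorical associahedron as a moduli space of stable trees of affine spaces, and show that this space is CW-isomorphic to a convex polytope. This extends the theorem of Ma'u and Woodward on the multiplihedron and confirms an expectation of Backman, Bottman and Poliakova. The moduli space is analytically diffeomorphic to the non-negative part of a complete toric variety. We determine exactly when such toric models can be chosen projective, compatibly with the forgetful maps. The complexified moduli space is always a projective variety with toric singularities.
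\end{abstract}

\maketitle

\section{Introduction}

Stasheff's associahedra \cite{stasheff} enter symplectic geometry as moduli spaces of stable marked disks \cite{fo}. Ma'u and Woodward \cite{mw} showed that the moduli space of stable quilted disks is CW-isomorphic to the multiplihedron, by identifying it with the non-negative part of a projective toric variety. They also showed that its complexification is projective, with toric singularities.

Both families belong to a much larger one. A rooted plane tree $T$ of depth $d$ describes an arrangement in $\R^d$ of parallel hyperplanes, each containing parallel subspaces of codimension two, and so on down to points. Let $M_T$ be the space of these {\em trees of spaces}, modulo translation and dilation. Marked disks are the case $d=1$. Quilted disks are the case of two lines in the plane, only one of which carries points. For $d=2$, Bottman constructed a compactification of $M_T$ stratified by a poset called a $2$-associahedron \cite{bot1,bot2}. Bottman and Oblomkov \cite{bo} complexified it to a proper variety with toric singularities, and Abouzaid and Bottman \cite{ab} deduced that the real space is a closed ball.

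For arbitrary $d$, Backman, Bottman and Poliakova \cite{bbp1} defined a poset $K_T$, the {\em categorical associahedron}, and realized it by a complete fan. They formulated the expectation \cite[\S1.1]{bbp1} that $M_T$ has a Gromov compactification which is a contractible CW-complex with poset of cells $K_T$, a manifold with generalized corners in the sense of Joyce \cite{joyce}, and the positive part of a toroidal variety. We construct this compactification $\ol M_T$ and prove all of these statements. Write $\pi T$ for the tree $T$ with its deepest level removed.

\begin{theorem}\label{main}
For every rooted plane tree $T$, the moduli space $\ol M_T$ of stable trees of spaces is isomorphic as a CW-complex to a convex polytope with face poset $K_T$. It is a manifold with generalized corners, and the algebraic functions \eqref{F} define a real analytic diffeomorphism from $\ol M_T$ onto the non-negative part of a complete toric variety $X_T$. The forgetful map $\ol M_T\to\ol M_{\pi T}$ is induced by a toric morphism $X_T\to X_{\pi T}$.
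\end{theorem}

\noindent That the poset $K_T$ is polytopal was recently announced in \cite{bbp2}, which reports a Lean formalization and defers the written proof. We claim no priority for that statement. We include a short proof of it (Proposition \ref{polytope}), so that Theorem \ref{main} does not depend on the announcement.

For the multiplihedron, $X_T$ has the fan used in \cite{mw} and is projective. One would like a projective model in general, but there is an obstruction. Call $T$ {\em aligned} if at each depth the vertices that have children are either all siblings or at most two in number. Every tree of depth at most two is aligned. Let $T_k$ be the truncation of $T$ at depth $k$.

\begin{theorem}\label{sharp}
The following are equivalent.
\begin{enumerate}
\item $T$ is aligned.
\item $X_{T_k}$ is projective for every $k\le d$.
\item The tower $\ol M_{T_d}\to\dots\to\ol M_{T_1}$ of manifolds with generalized corners is diffeomorphic to the non-negative part of some tower of normal projective toric varieties and toric morphisms.
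\end{enumerate}
\end{theorem}

\noindent The fan of \cite{bbp1} respects the natural lattices, but Pilaud found that it fails to be projective already in depth two. The fan of \cite{bbp2} is projective, but loses unimodularity; see \cite{bbp2} for both facts. Theorem \ref{sharp} gives every $2$-associahedron a fan with both properties. We do not decide whether a non-aligned $\ol M_T$ can be diffeomorphic to the non-negative part of a projective toric variety if the forgetful maps are ignored.

Our last result concerns the complexification, for which there is no such obstruction.

\begin{theorem}\label{complex}
For every $T$, the moduli space $\ol M_T(\C)$ is a normal projective variety with toric singularities. For $d=2$ it is isomorphic to the variety of Bottman and Oblomkov, which is therefore projective. In toric charts, the natural map $\ol M_T\to\ol M_T(\C)$ is the inclusion of the non-negative part. Its images, over all plane structures on $T$, cover the real locus. It is injective if and only if any two vertices of equal depth are siblings.
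\end{theorem}

\section{Background on categorical associahedra}

Let $T$ have depth $d$ and $n$ vertices. The set $V_k$ of vertices of depth $k$ is ordered from left to right. For $v\in V_k$ we write $\pi v$ for its parent and $v_j$ for its ancestor of depth $j\le k$; in particular $v=v_k$ counts as an ancestor of itself. Let $I$ be the set of vertices that are not first at their depth, and $N=|I|=n-d-1$. We assume $N\ge1$. If $T$ is a path, all the spaces below are points.

We use the definition of \cite{bot1,bbp1} in the following form. A {\em bracket} is a subtree $A$ containing the root, in which the children of each vertex are consecutive in $T$. If $A$ has depth $k$, its {\em top} is $A_k=A\cap V_k$ and its {\em truncation} is $\pi A=A\setminus A_k$.

\begin{definition}\label{bracketing}
A {\em bracketing} is a set $\cB$ of brackets, closed under truncation and containing all $T_k$ and all paths from the root, with the following properties and additional data.
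\begin{enumerate}
\item For each vertex $v$, the set $\cB(v)$ of members whose top contains $v$ is a chain, and $\pi:\cB(v)\to\cB(\pi v)$ is onto.
\item A member that properly contains a member with the same truncation is the union of such members.
\item The members with a given truncation carry a partial {\em height order}, in which two are comparable exactly when their tops are disjoint. These orders extend the order on siblings and are compatible with inclusion of brackets.
\end{enumerate}
$K_T$ is the set of bracketings, ordered so that finer ones are smaller.
\end{definition}

It is convenient to encode bracketings by logarithmic distances. A {\em pair} is a set of two vertices of equal depth. Two pairs, possibly equal, are {\em linked} if some vertex has an ancestor in each.

\begin{definition}
An {\em ultrametric} on $T$ is a real function $\lambda$ on pairs, extended by $\lambda(v,v)=-\infty$, such that
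$$\lambda(u,w)\le\max(\lambda(u,v),\lambda(v,w)),\qquad \lambda(\pi v,\pi w)\le\lambda(v,w).$$
A pair $\{v,w\}$ is {\em steep} if the second inequality is strict. An {\em orientation} is a strict partial order $\prec$, extending the order on siblings, whose comparable pairs are the steep ones, and such that
\begin{equation}\label{orient}
v\prec w\iff v\prec w'\qquad\text{if $\{v,w\}$ is steep and }\lambda(w,w')<\lambda(v,w).
\end{equation}
Let $\Met_T$ be the set of oriented ultrametrics. The {\em type} of $\lambda\in\Met_T$ consists of $\prec$ and the signs of $\lambda(e)-\lambda(e')$ for all linked $e,e'$.
\end{definition}

A {\em stack} is a maximal set of open balls in $V_k$ of some radius $t$, which are at mutual distance $t$ and whose parents are at mutual distance less than $t$. An orientation is the same as a linear order on each stack, consistent with the order on siblings.

A type $\tau$ defines a preorder on pairs, generated by the relations $e\le e'$ for linked pairs with $\lambda(e)\le\lambda(e')$. We call the equivalence classes $[e]$ {\em scales}. They form a poset $S=S_\tau$. This poset is connected: every pair is linked to a pair meeting a fixed path of length $d$, and those pairs are mutually linked. Let $\sigma_\tau\subset\R^S$ be the cone of weakly increasing functions. Since the axioms only compare linked pairs, the interior of $\sigma_\tau$ is the set of ultrametrics of type $\tau$. Each boundary point is an ultrametric, oriented by restricting $\prec$ to its steep pairs. Thus $\sigma_\tau\subset\Met_T$, and each face of $\sigma_\tau$ is the cone of a type. These cones play the role of the metric bracketings of \cite{bbp1}. For $v\in V_k$ put
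$$A(v,t)=\bigcup_{j\le k}\{w\in V_j:\lambda(v_j,w)\le t\}.$$

\begin{lemma}
The brackets $A(v,t)$, with heights ordered by $\prec$, form a bracketing. This identifies types with bracketings, and the faces of $\sigma_\tau$ with the bracketings coarser than $\tau$.
\end{lemma}

\begin{proof}
By \eqref{orient}, siblings $u<v<w$ satisfy
\begin{equation}\label{siblings}
\lambda(u,w)=\max(\lambda(u,v),\lambda(v,w)),
\end{equation}
so $A(v,t)$ is a bracket. The axioms follow from \eqref{orient}, the equality $\pi A(v,t)=A(\pi v,t)$, and the fact that any vertex in the top of $A(v,t)$ can serve as its center. Moreover $\lambda(v_i,u)\le\lambda(v_j,w)$ exactly when every $A(v,t)$ containing $w$ contains $u$. So the type and the bracketing determine each other, and faces correspond to coarsenings.

Conversely, let $\cB$ be a bracketing. Assign numbers $t(A)$ by induction on depth, starting with $-\infty$ at the root. If $A$ is minimal with its truncation, put $t(A)=t(\pi A)$. Otherwise choose $t(A)>t(\pi A)$, strictly increasing with $|A|$, and below all values greater than $t(\pi A)$ used at smaller depths. Let $\lambda(v,w)$ be the value of $t$ on the least member of $\cB(v)$ containing $w$. By (a) and (b), the same rule computes $\lambda(v_j,w)$ for $w\in V_j$. Hence $\lambda$ is an ultrametric whose brackets are the members of $\cB$. The balls in a stack are tops of members with a common truncation, so (c) supplies the orientation.
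\end{proof}

Fix a type. For $v\in I$ let $v^*$ be the first of the vertices $u<v$ that minimize $\lambda(u,v)$. Put $e_v=\{v^*,v\}$ and $s(v)=[e_v]$.

\begin{lemma}\label{span}
The two vertices of a pair $e=\{u,w\}$ are joined by a path of pairs $e_v$ inside the closed ball of radius $\lambda(e)$ about $u$. Every pair in $A(u,\lambda(e))$ has scale at most $[e]$.
\end{lemma}

\begin{proof}
If $v$ lies in a ball and is not its first vertex, then $v^*$ lies in the ball. This gives the first claim. A pair $\{a,b\}$ of depth $j$ in $A(u,\lambda(e))$ is bounded in the preorder by $\{u_j,a\}$ or $\{u_j,b\}$, and these are bounded by $e$.
\end{proof}

\section{Stable trees of spaces}\label{stable}

A {\em tree of spaces} is a real function $x$ on the non-root vertices of $T$, with $x_v<x_w$ for siblings $v<w$. The vertex $v\in V_k$ represents the subspace of $\R^d$ whose first $k$ coordinates are $p(v)=(x_{v_1},\dots,x_{v_k})$. A translation adds a constant to $x$ at each depth, and $M_T$ is the quotient by translations and positive dilations. For a pair $e=\{v<w\}$ we put
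$$p_e=p_{vw}=p(w)-p(v)\ne0.$$

Let $\lambda$ have type $\tau$. Borrowing the term from \cite{fm}, we call a bracket $A$ of $\tau$ a {\em screen} if it is not a path. Its {\em radius} $t(A)$ is the largest value of $\lambda$ on pairs in $A$. Let $\mathbb S_A$ be the sphere of rays in the vector space of functions on the non-root vertices of $A$, modulo translation.

\begin{definition}\label{stabledef}
A {\em stable tree of spaces} of type $\tau$ consists of a point $x^A\in\mathbb S_A$ for each screen $A$, such that
\begin{enumerate}
\item $x^A_u=x^A_w$ if $\lambda(u,w)<t(A)$;
\item $x^A_u<x^A_w$ if $\lambda(u,w)=t(A)$ and $u\prec w$;
\item $x^A$ restricts to $x^{\pi A}$ if $\pi A$ is a screen of the same radius.
\end{enumerate}
We denote the set of these by $M_{T,\tau}$, and put $\ol M_T=\bigsqcup_\tau M_{T,\tau}$.
\end{definition}

By Lemma \ref{span} the conditions depend only on $\tau$. For a pair $e\subset A$, the vector $p_e(x^A)$ is non-zero exactly when $\lambda(e)=t(A)$, since the shallowest ancestor pair of $e$ with the same length is steep. The stratum of the constant ultrametrics is $M_T$. Dropping the screens of depth $d$ defines the forgetful map $\ol M_T\to\ol M_{\pi T}$.

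A sequence in $M_T$ {\em Gromov converges} to $z=(x^A)$ if, for every screen $A$ of $z$, its restriction to $A$ converges to $x^A$ in $\mathbb S_A$.

\begin{lemma}\label{gromov}
Every point of $\ol M_T$ is a Gromov limit, and every sequence in $M_T$ has a Gromov convergent subsequence.
\end{lemma}

\begin{proof}
Given $z=(x^A)$, choose representatives, by induction on depth, for which (c) is an equality of functions. For $v\in I$ put $\xi^0_v=x^A_v-x^A_{v^*}$, where $A=A(v,\lambda(e_v))$. Define $x(R)$ up to translation by
\begin{equation}\label{family}
x_v-x_{v^*}=R^{\lambda(e_v)}\xi^0_v .
\end{equation}
We claim that $R^{-t(A)}(x_w-x_u)\to x^A_w-x^A_u$ as $R\to\infty$, for every screen $A$ and pair $\{u,w\}\subset A$. By Lemma \ref{span} it suffices to consider a pair $e_v$. If $\lambda(e_v)<t(A)$, the limit and the right side both vanish. Otherwise $A(v,\lambda(e_v))$ is an iterated truncation of $A$ with the same radius, and (c) applies. This proves the claim. Applied to siblings, it shows that $x(R)\in M_T$ for large $R$. Thus $x(R)$ converges to $z$.

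Given a sequence, pass to a subsequence on which all $p_e/|p_e|$ converge and all $|p_e|/|p_{e'}|$ converge in $[0,\infty]$. Choose $\lambda$ so that $\lambda(e)\le\lambda(e')$ exactly when $|p_e|/|p_{e'}|$ is bounded. It is an ultrametric by the triangle inequality. The steep pairs are those whose direction tends to the last coordinate axis, and the sign of the limit orients them. On a screen $A(v,t)$, move $p(v)$ to the origin and divide by $|p_e|$, where $e$ is a longest pair in the screen. The resulting functions are bounded, and their limits along a further subsequence satisfy (a)--(c).
\end{proof}

\section{The canonical embedding}\label{embedding}

For linked pairs $e,e'$, let $\rho_{e,e'}(x)$ be the ray through $(p_e,p_{e'})$. Together these define a map $\rho$ from $M_T$ to a product of spheres. They replace the cross-ratios of \cite{mw}, and resemble the directions and relative distances used by Sinha \cite{sinha}.

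\begin{theorem}\label{embed}
The map $\rho$ extends to a bijection from $\ol M_T$ onto the closure of $\rho(M_T)$. A sequence $x^\nu\in M_T$ Gromov converges to $z$ if and only if $\rho(x^\nu)\to\rho(z)$.
\end{theorem}

\begin{proof}
Suppose that $x^\nu$ converges to $z=(x^A)$. If a screen $A$ contains $e,e'$ and has radius $t=\max(\lambda(e),\lambda(e'))$, then $\rho_{e,e'}(x^\nu)\to\rho_{e,e'}(x^A)$. One such screen is $A(v,t)$, where $v$ has an ancestor in each pair. So $\lim\rho(x^\nu)$ exists and depends only on $z$; we call it $\rho(z)$. By Lemma \ref{gromov} this defines a surjection onto the closure.

The vanishing of the two components of $\rho_{e,e'}(z)$ determines the sign of $\lambda(e)-\lambda(e')$, and $\rho_{e,e}(z)$ determines the orientation of a steep pair. Hence $\rho(z)$ determines the type. In a screen $A=A(v,t)$ choose a longest pair of the form $e'=\{v_j,u\}$. The rays $\rho_{e,e'}(z)$, for $e=\{v_i,w\}\subset A$, determine the vectors $p_e(x^A)$ up to a common factor, and hence determine $x^A$. So $\rho$ is injective. The remaining implication follows by applying Lemma \ref{gromov} to subsequences.
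\end{proof}

We give $\ol M_T$ the topology induced by $\rho$. It is compact and metrizable, and $M_T$ is dense.

\begin{remark}
For $d=2$, Definition \ref{stabledef} describes the stable witch curves of \cite{bot2}. The screens of depth one and two are the interior vertices of the seam tree and the components of the bubble tree. For sequences in $M_T$, convergence in the sense of \cite[\S2.1]{bot2} implies convergence in ours. Since Bottman's space is compact and metrizable and our limits are unique, the converse holds too, and the topologies agree. In particular we recover the quilted disks of \cite{mw}.
\end{remark}

\section{Local structure}\label{local}

For a type $\tau$, introduce variables $r_s$ for $s\in S$ and {\em gluing parameters} $q_{ss'}=r_s/r_{s'}$ for $s<s'$. Let $U_\tau=\operatorname{Spec}\C[q_{ss'}]$. The exponents of the $q_{ss'}$ are the columns of the incidence matrix of a connected directed graph. This matrix is totally unimodular, so they generate a saturated monoid. Hence $U_\tau$ is the normal affine toric variety of the cone $\sigma_\tau/\R\one$, with fixed point $q=0$. Here and below we attach to a cone the characters that are non-positive on it. The following charts generalize those of \cite{mw,bo}.

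\begin{proposition}\label{chart}
Let $z\in M_{T,\tau}$. There are linear functions $r_s$ of $x$ such that $q_{ss'}=r_s/r_{s'}$ and $\xi_v=(x_v-x_{v^*})/r_{s(v)}$ identify a neighborhood of $z$ with a neighborhood of $(\xi^0,0)$ in $\R^{N-|S|}\times U_\tau^{\ge0}$. Here one $\xi_v$ in each scale is constant and is omitted. The coordinates $(\xi,q)$ and $\rho$ are rational functions of each other, regular at $z$. Moreover
\begin{equation}\label{phat}
p_e=r_{[e]}\,\hat p_e(\xi,q),\qquad \hat p_e(\xi^0,0)\ne0,
\end{equation}
where the $\hat p_e$ are polynomials.
\end{proposition}

\begin{proof}
The differences $y_v=x_v-x_{v^*}$ are coordinates modulo translation. By Lemma \ref{span},
$$p_e=\sum_{s(v)\le[e]}c_{e,v}\,y_v$$
for certain integer vectors $c_{e,v}$. Along the family \eqref{family}, $R^{-\lambda(e)}p_e$ has a non-zero limit, equal to $\sum_{s(v)=[e]}c_{e,v}\xi^0_v$. So each scale $s$ contains a pair $e_v$ with $\xi^0_v\ne0$. Choose one, and put $r_s=y_v/\xi_v^0$. Substituting $y_v=r_{s(v)}\xi_v$ for all $v$ gives \eqref{phat}.

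For linked pairs with $[e]\le[e']$, the ray $\rho_{e,e'}$ passes through $(q_{[e][e']}\hat p_e,\hat p_{e'})$, where $q_{ss}=1$. This formula defines a map which is regular near $(\xi^0,0)$. It sends nearby points with positive $q$ into $M_T$, because for siblings the last entry of $\hat p_e(\xi^0,0)$ is positive. So it takes values in $\ol M_T$, and by \eqref{family} it sends $(\xi^0,0)$ to $z$.

For the inverse, choose linear forms $l_e$ with $l_e(\hat p_e(\xi^0,0))=1$. If $e,e'$ are linked and $[e]\le[e']$, then $p_e/l_{e'}(p_{e'})$ is a function of $\rho_{e,e'}$ that is regular at $z$. Multiplying along chains, we find that it is regular at $z$ whenever $[e]\le[e']$. For the pair $e$ chosen in the scale $s$, the function $r_s/l_e(p_e)$ is regular and equals $1$ at $z$. In particular $r_s>0$ near $z$. It follows that $\xi$ and $q$ are regular at $z$. The two maps are inverse on dense subsets, hence on neighborhoods.
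\end{proof}

Call a function a {\em quasi-monomial} if it is a Laurent monomial in $r$ times a positive analytic function of $(\xi,q)$. By \eqref{phat}, $|p_e|/r_{[e]}$ is positive and analytic. So on the overlap of two charts, the coordinates $\xi$ of one are analytic in the other, and its gluing parameters are quasi-monomials. This is the compatibility required in \cite{joyce}. The charts therefore make $\ol M_T$ a manifold with generalized corners, with analytic transition maps.

\section{The fan of ultrametrics}\label{fansec}

Let $v\in I$, let $o$ be the first vertex of the same depth, and let $o\le w<v$. For $\lambda\in\Met_T$ put
$$\alpha_{vw}=\lambda(\pi v,\pi w),\qquad \beta_{vw}=\max\big(\alpha_{vw},\min_{u<w}\lambda(u,w)\big)\quad(w\ne o).$$
For $c\ge\alpha_{vw}$ put
$$\gamma_{vw}(c)=\begin{cases}c&\text{if }\lambda(v,w)\le c,\\ \lambda(v,w)&\text{if }\lambda(v,w)>c\text{ and }w\prec v,\\ 2c-\lambda(v,w)&\text{if }\lambda(v,w)>c\text{ and }v\prec w.\end{cases}$$
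Define $f:\Met_T\to\R^I=\R^N$ by
\begin{equation}\label{f}
f_v=\sum_{w<v}\gamma_{vw}(\alpha_{vw})-\sum_{o<w<v}\gamma_{vw}(\beta_{vw}).
\end{equation}
The terms are finite, since the third case does not occur for siblings. All comparisons involved are between linked pairs, and the three formulas agree when $\lambda(v,w)=c$. So $f$ is linear with integer coefficients on each closed cone $\sigma_\tau$. Also $f(\one)=\one$.

\begin{proposition}\label{fan}
The map $f$ is a bijection, and $\lambda$ is integer valued if and only if $f(\lambda)\in\Z^N$. The cones $f(\sigma_\tau)$ form a complete fan $\Sigma_T$, and $f$ embeds each lattice $\Z^{S_\tau}$ as a direct summand of $\Z^N$.
\end{proposition}

We define $X_T$ to be the toric variety of the fan $\Sigma_T/\R\one$.

The proof adds one vertex at a time. Suppose that $|V_d|\ge2$. Let $v$ be the last vertex of $V_d$, and put $T'=T\setminus\{v\}$ and $Q=V_d\setminus\{v\}$. Given $\lambda\in\Met_{T'}$, let $\Gamma$ be the metric tree whose points are the pairs $(B,t)$, where $B\subset Q$ is a closed ball of radius $t\in\R$ and $\alpha_{vw}\le t$ for one, hence every, $w\in B$. The branches descending from $(B,t)$ are the open balls of radius $t$ in $B$ on which $\alpha_{vw}<t$. They form a stack, so $\Gamma$ is a plane tree.

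Walk around $\Gamma$, descending from $t=\infty$, visiting the branches at each point in increasing order, and returning to $t=\infty$. Each sibling of $v$ gives an infinite descending ray; if there are any, keep only the part of the walk after the last one. The result is a line, of infinite length in both directions, which we call the {\em contour}. Its {\em corners} are the points over $(B,t)$ for which $t=\lambda(w_j,u)$ for some $w\in B$ and some pair $\{w_j,u\}$ of $T'$. These include all points over leaves and branch points. The corners cut the contour into ascending and descending open {\em edges}.

\begin{lemma}\label{contour}
The fiber of $\Met_T\to\Met_{T'}$ over $\lambda$ is the contour. On an edge, $f_v=\pm t+c$, where the sign is positive for ascending edges and $c$ is an integer combination of values of $\lambda$ on $T'$.
\end{lemma}

\begin{proof}
Given an extension of $\lambda$, let $t=\min_{w\in Q}\lambda(v,w)$ and let $B$ be the set of minimizers. Then $(B,t)\in\Gamma$, and
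$$\lambda(v,u)=\max(t,\lambda(w,u))\qquad(w\in B,\ u\in Q).$$
Conversely, this formula extends $\lambda$ for every point of $\Gamma$. At radii larger than $t$, the vertex $v$ joins an existing open ball. At smaller radii it forms a stack by itself. At radius $t$ it is a new member of the stack of the $m\ge0$ branches below $(B,t)$. So an orientation amounts to a choice of one of $m+1$ gaps, that is, of one of the visits of the walk to $(B,t)$. A sibling $w$ satisfies $w\prec v$ exactly when this visit comes after the ray of $w$. This identifies the fiber.

On an edge, the terms of \eqref{f} with $w\notin B$ are constant. For $w\in B$ we have $\alpha_{vw}<t=\lambda(v,w)$, and $w\prec v$ exactly when the edge is ascending. So the first sum has slope $\pm|B|$ in $t$. If $w$ is not first in $B$, then $\beta_{vw}<t$. If it is first, then $w=o$ or $\beta_{vw}>t$. So the second sum has slope $\pm(|B|-1)$.
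\end{proof}

\begin{proof}[Proof of Proposition \ref{fan}]
We use induction on $n$. If $|V_d|=1$, deleting $V_d$ changes nothing. Otherwise the components of $f$ other than $f_v$ form the map for $T'$. Each closed edge of a contour lies in a closed cone, so $f_v$ is continuous along the contour. By Lemma \ref{contour} it is an arc length parameter. When $\lambda$ is integral on $T'$, it is an integer exactly when $t$ is. This proves the first sentence. The cones $f(\sigma_\tau)$ are closed under taking faces and their relative interiors partition $\R^N$, so they form a complete fan. The assertion about lattices follows by translating a point of $\R^{S_\tau}$ into $\sigma_\tau$ by an integer vector.
\end{proof}

\begin{remark}\label{bands}
The combinatorics of the contour depends only on the type $\tau'$ of $\lambda$, and the heights of the corners are linear in $\lambda$. The type of an extension determines its corner or edge. Conversely, $\tau'$ and the corner or edge determine the orientation and the brackets. Indeed, for $u\in Q$ the bracket $A(u,s)$ acquires $v$ exactly when $s\ge t$ and it contains $B$. The remaining new brackets are the $A(\pi v,s)\cup\{v\}$ with $s<t$, and these are determined because $A(\pi v,t)=\pi A(w,t)$ for $w\in B$. So over each open cone of $\Sigma_{T'}$, the open cones of $\Sigma_T$ are the graphs of linear functions, one for each corner, and the bands into which these graphs cut the cylinder.
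\end{remark}

\section{Toric varieties and moment polytopes}

We now write down algebraic functions whose orders of growth are the $f_v$. For $w\in I$ put $m_w=(\sum_{u<w}|p_{uw}|^{-1})^{-1}$, and for $v\in I$ put
\begin{equation}\label{F}
F_v(x)=\frac{\prod_{w<v}\big(x_v-x_w+|p_{wv}|\big)}{\prod_{o<w<v}\big(x_v-x_w+\sqrt{|p_{wv}|^2+m_w^2}\,\big)} .
\end{equation}
These functions are positive, translation invariant and homogeneous of degree one. They define a map $F$ from $M_T$ to $\R_{>0}^N/\R_{>0}$, the positive part of $X_T$.

\begin{example}
Take two lines at distance $a$, each carrying one point, and let $h$ be the difference in height. Then $F=(2a:h+\sqrt{h^2+a^2})$. As $h/a$ runs over $[-\infty,\infty]$, this traverses the non-negative part of $\mathbb P^1$.
\end{example}

\begin{theorem}\label{toric}
$F$ extends to an analytic diffeomorphism $\ol M_T\to X_T^{\ge0}$, which maps $M_{T,\tau}$ onto the positive part of the orbit corresponding to $\tau$.
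\end{theorem}

\begin{proof}
{\em Step 1: the interior.} Normalize $x_o=0$ at each depth, and order $I$ by depth and then from left to right. Then $F_v$ depends only on $x_v$ and earlier variables, and
\begin{equation}\label{deriv}
\frac{\partial\log F_v}{\partial x_v}=\frac1{|p_{ov}|}+\sum_{o<w<v}\bigg(\frac1{|p_{wv}|}-\frac1{\sqrt{|p_{wv}|^2+m_w^2}}\bigg).
\end{equation}
Every term is positive. For $w\ne o$, the quotient of the two factors of \eqref{F} indexed by $w$ lies in $(0,1)$ and tends to $1$ as $x_v\to\infty$. So $F_v\to\infty$ as $x_v\to\infty$. At the other end of its range, $x_v$ tends either to $x_w$ for the preceding sibling $w$ or, if there is none, to $-\infty$. The numerator factor indexed by $w$, respectively $o$, then tends to zero, and so does $F_v$. Solving for one variable at a time shows that $F$ maps $M_T$ bijectively onto the positive part.

We also need the estimate
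\begin{equation}\label{lower}
\frac{\partial\log F_v}{\partial x_v}\ge\frac{c_0}{|p_{uv}|}\qquad\text{for all }u<v,
\end{equation}
where $c_0>0$ depends only on $n$. Start from $w=u$. If $w\ne o$ and $m_w<|p_{wv}|$, then some $w'<w$ has $|p_{w'w}|\le nm_w$, and so $|p_{w'v}|\le(n+1)|p_{wv}|$. Replace $w$ by $w'$ and repeat. We arrive at a vertex $w$ with $|p_{wv}|\le(n+1)^n|p_{uv}|$, such that $w=o$ or $m_w\ge|p_{wv}|$. Its term in \eqref{deriv} is at least $(1-2^{-1/2})/|p_{wv}|$, which proves \eqref{lower}.

{\em Step 2: the boundary.} Work in the chart at $z\in M_{T,\tau}$. Say that a function has scale $s$ if it is $r_s$ times a positive analytic function. By \eqref{phat}, $|p_e|$ has scale $[e]$. The pairs containing an ancestor of $w$ are mutually linked, so their scales are totally ordered. In particular $m_w$ has scale $s(w)$.

Each factor in \eqref{F} has the form $h+\sqrt{h^2+b^2}$, where $h=x_v-x_w$ and $b$ is either $a=|p(\pi v)-p(\pi w)|$ or $\sqrt{a^2+m_w^2}$. Unless it vanishes identically, $b$ has a scale comparable with $s=[\{v,w\}]$, on which $\lambda$ takes the value $\alpha_{vw}$ or $\beta_{vw}$ respectively. If this scale is at least $s$, the factor has the scale of $b$. Otherwise $\{v,w\}$ is steep, and $h/r_s$ is analytic and non-zero at $z$. If $w\prec v$, then $h>0$ and the factor has scale $s$. If $v\prec w$, the factor equals $b^2/(\sqrt{h^2+b^2}-h)$, whose denominator has scale $s$. These are the three cases in the definition of $\gamma_{vw}$. Therefore
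\begin{equation}\label{logF}
\log F=f_\tau(\log r)+\eta(\xi,q),
\end{equation}
where $f_\tau:\R^S\to\R^N$ is the linear extension of $f|_{\sigma_\tau}$ and $\eta$ is analytic.

{\em Step 3: local invertibility.} By Proposition \ref{fan} we can write $\Z^N=f_\tau(\Z^S)\oplus L$, and accordingly $\eta=f_\tau(\eta_1)+\eta_2$. The affine chart of $X_T^{\ge0}$ for $\tau$ is $L_\R\times U_\tau^{\ge0}$. In this chart $F$ is
\begin{equation}\label{localF}
(\xi,q)\mapsto\big(\eta_2(\xi,q),\ \exp(\eta_1(\xi,q))\cdot q\big),
\end{equation}
where the dot is the torus action. So $F$ extends over $z$, and maps $z$ to the orbit of $\tau$.

The Jacobian determinant of $x$ with respect to $(\log r,\xi)$ is a non-zero constant times $\prod_{v\in I}r_{s(v)}$. That of $\log F$ with respect to $x$ is the product of the derivatives \eqref{deriv}. By \eqref{lower} with $u=v^*$, the Jacobian determinant of $\log F$ with respect to $(\log r,\xi)$ is bounded away from zero near $z$. The derivatives of $\eta$ with respect to $\log r$ tend to zero with $q$. Letting $q\to0$ in \eqref{logF}, we conclude that $\partial_\xi\eta_2(\xi^0,0)$ is invertible.

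Now regard the $q_{ss'}$ as independent real variables, and extend $\eta$ analytically. Then \eqref{localF} has invertible derivative at $(\xi^0,0)$, and hence an analytic local inverse. It preserves both $U^{\ge0}_\tau$ and its complement, since it moves $q$ by a positive element of the torus. The inverse also multiplies each $q_{ss'}$ by a positive analytic function. So the extension of $F$ is a local diffeomorphism.

The image is open, compact and dense, so it is all of $X_T^{\ge0}$. If two points had the same image, then disjoint neighborhoods of them would contain points of $M_T$ with the same image, contrary to Step 1.
\end{proof}

We turn to the polytope. Its facet normals are a variant of the barycentric ones announced in \cite{bbp2}. The use of rapidly growing weights is familiar from other associahedra; see for example \cite{sack}.

\begin{proposition}\label{polytope}
There is a rational polytope $P_T$ and a bijection from $\Met_T$ to its normal fan, which maps each $\sigma_\tau$ linearly onto a normal cone.
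\end{proposition}

Call $c\in\Met_T$ a {\em collision} if it takes values in $\{0,1\}$. Unlike \cite{bbp1}, we allow simultaneous collisions and the constants $\zero,\one$. The closed balls of radius $0$ are the {\em blocks} of $c$. A collision is constructed one depth at a time: for each block, choose an ordered partition of the set $C$ of its children, weakly respecting the order on siblings. For a block $B\subset V_k$, $k\ge1$, with bracket $A=A(v,0)$, $v\in B$, put
$$g(B)=\Lambda_k\,\kappa^{\,n|\pi A|+|B|},\qquad \Lambda_k=\kappa^{\,n^2(d-k)}.$$
Here $\kappa$ is an integer, large in terms of $n$, and implied constants below depend only on $n$. Note that $\kappa\Lambda_k\le g(B)\le\Lambda_{k-1}$. For any real function $y$ on the non-root vertices, taken modulo translation, define
$$E_y(c)=\sum_{v\prec w,\ c(v,w)=1}(y_w-y_v)+\sum_Bg(B).$$
Let $P_T$ be the set of $y$ for which both $\zero$ and $\one$ maximize $E_y$.

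\begin{lemma}\label{separate}
Suppose that $y$ is increasing on siblings of depth $k$, and that $\diam y(V_j)\le\Lambda_{j-1}$ for all $j>k$. Let $c$ maximize $E_y$, and let $C\subset V_k$ be the set of children of one of its blocks. Then the blocks $B\subset C$ occur in increasing order of $y$, and
\begin{equation}\label{sep}
\diam y(B)\le g(B)<\dist\big(y(B),y(C\setminus B)\big).
\end{equation}
The hypotheses hold for every $k$ when $y\in P_T$, and $P_T$ is bounded.
\end{lemma}

\begin{proof}
For any collision, the terms of $E_y$ of depth greater than $k$ are $O(\Lambda_k)$. So no admissible change in the partition of $C$ can increase the terms of depth $k$ by more than $O(\Lambda_k)$. We make three such changes.

First, sort $C$ by $y$, keeping the sizes of the blocks. The coefficient of $y_u$ in $E_y$ is the number of elements in earlier blocks minus the number in later ones. By the rearrangement inequality, sorting gains at least as much as exchanging any two elements. Hence $y_v\le y_w+O(\Lambda_k)$ whenever the block of $v$ precedes that of $w$.

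Second, split a block $B$ with $|B|\ge2$ into singletons, sorted by $y$. This gains at least $\diam y(B)+\kappa\Lambda_k-g(B)$, so $\diam y(B)\le g(B)$.

Third, merge consecutive blocks $B,B'$. With $\bar g=\max(g(B),g(B'))$, this gains at least $(\kappa-2)\bar g-n^2\diam y(B\cup B')$. So $\diam y(B\cup B')>3\bar g$, and the intervals spanned by $y(B)$ and $y(B')$ are more than $\bar g$ apart. By the first observation they are in the right order. This proves \eqref{sep}.

For $y\in P_T$ we use descending induction on $k$. Compare $\one$ with a collision whose only non-singleton block up to depth $k$ consists of adjacent siblings $v<w$ in $V_k$. This gives $y_w-y_v\ge(\kappa-2)\kappa\Lambda_k-O(\Lambda_k)>0$. Then \eqref{sep} for $c=\zero$ gives $\diam y(V_k)\le\Lambda_{k-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{polytope}]
{\em Step 1: $P_T$ is not empty.} Let $k_0$ be the least depth with more than one vertex, and put $\delta_k=\Lambda_k\kappa^{n(k+1)}$. On $V_k$ let $y$ be an increasing arithmetic progression, with step $\delta_k$ if $k>k_0$ and step $\delta\in(0,\delta_{k_0}]$ if $k=k_0$. Lemma \ref{separate} applies, since $k+1<n$. By \eqref{sep}, a maximizer either cuts $V_{k_0}$ into singletons or leaves it whole. We have $g(B)<\delta_k$ if $\pi A$ is a path, and $g(B)>n\delta_k$ otherwise. So \eqref{sep} forces the same alternative at all greater depths, and the maximizer is $\one$ or $\zero$. It is $\zero$ for small $\delta$, and $\one$ for $\delta=\delta_{k_0}$. For some intermediate $\delta$, both are maximizers.

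{\em Step 2: for $y\in P_T$, all maximizers lie in one cone.} Let $A,A'$ be the brackets $A(v,0)$ of two maximizers, with tops $B,B'$. We claim that they are nested. Say $g(B)\le g(B')$. By induction on depth $\pi A$ and $\pi A'$ are nested, and so $\pi A\subset\pi A'$. Then \eqref{sep} gives $B\subset B'$, as claimed.

Consequently no two maximizers order two linked pairs in opposite ways. Let $\lambda$ be the sum of all maximizers. For linked pairs, $\lambda(e)\le\lambda(e')$ then implies $c(e)\le c(e')$ for every maximizer $c$, and it follows that $\lambda$ is an ultrametric. Suppose that $\{v,w\}$ is steep for $\lambda$ and that $\lambda(w,w')<\lambda(v,w)$, allowing $w'=w$. The pairs involved are mutually linked, so a single maximizer has $c(v,w)=1$, $c(\pi v,\pi w)\le0$ and $c(w,w')\le0$. By Lemma \ref{separate}, $y_w$ and $y_{w'}$ lie strictly on the same side of $y_v$. Hence the values of $y$ orient $\lambda$, and its closed cone contains every maximizer.

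{\em Step 3: the normal fan.} Every $\lambda\in\Met_T$ is a constant plus a positive combination of the indicator functions of the sets $\{\lambda>t\}$. These are collisions in its closed cone. We claim that $E_y-E_y(\zero)$ extends, necessarily uniquely, to a function
$$\ell_y=\langle y,Z(\cdot)\rangle+\ell_0$$
that is linear on each cone. The first sum in $E_y$ extends as
$$\sum_{v\prec w}\big(\lambda(v,w)-\lambda(\pi v,\pi w)\big)(y_w-y_v),$$
where $\lambda(\pi v,\pi w)$ is read as $0$ for siblings. In the second sum, share $g(B)$ equally among the vertices of $B$. The share of $v$ depends only on the restriction of $c$ to the pairs containing an ancestor of $v$. In a given cone these pairs are totally preordered, so the distinct non-zero restrictions are linearly independent. The claim follows.

For $y\in P_T$ we have $\ell_y\le0$. By Step 2 its zero set is a closed cone $\sigma(y)$ of $\Met_T$, and $Z(\sigma(y))$ is the normal cone of $P_T$ at $y$. If $y$ is a vertex, the normal cone has dimension $N$. Then $\sigma(y)$ is maximal, $Z$ is injective on it, and its faces correspond to the faces of $P_T$ through $y$. Each facet of $\sigma(y)$ thus corresponds to an edge, whose other endpoint gives a second maximal cone containing that facet. In the complete fan $\Sigma_T$, each wall lies in exactly two maximal cones, and any two maximal cones are connected through walls. So every cone has the form $\sigma(y)$, and $Z$ is the required bijection.
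\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The diffeomorphism is given by Theorem \ref{toric}. Forgetting the deepest level deletes the corresponding coordinates of $f$ and $F$ and maps cones into cones, so it is induced by a toric morphism.

The non-negative part of a complete toric variety is the union of the closures of its exponentiated cones. The closure of a cone is the compact space of additive, positively homogeneous maps from its dual cone to $[0,\infty]$, and two closures meet in the closure of the common face. So a bijection of complete fans that is linear on cones extends to a homeomorphism of non-negative parts, preserving orbits. Apply this to $Z\circ f^{-1}$, modulo the lines of constants. Finally, the moment map identifies the non-negative part of the toric variety of $P_T$ with $P_T$, taking orbits to open faces \cite[\S4.2]{fulton}. The composite is a homeomorphism $\ol M_T\to P_T$ that takes each $M_{T,\tau}$ onto the open face indexed by $\tau$.
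\end{proof}

\section{Projectivity of the toric models}

Recall that a complete toric variety is projective exactly when its fan carries a continuous function that is linear on cones and strictly convex across every wall \cite[\S3.4]{fulton}. In Theorem \ref{sharp}, (b) implies (c) by Theorem \ref{main}. We prove the other two implications.

\begin{proof}[Proof that (a) implies (b)]
Deleting the last vertex $v$ of $V_d$ preserves alignment, so we may use induction on $n$, with the notation of Section \ref{fansec}. By alignment and \eqref{siblings}, $\alpha_{vu}$ is weakly decreasing in $u\in Q$. Hence $U=\{u\in Q:\alpha_{vu}<t\}$ is a final segment of $Q$ for every $t$.

Let $i(u)$ be the position of $u$ in $Q$. At a point over $(B,t)$ on an edge of the contour, let $A=A(v,t)$. Put $J=\{u\in U:v\prec u\}$ if the edge is descending, and add $Q\setminus U$ to this set if it is ascending. Define
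$$\omega=2n\sum_{u\in J}2^{i(u)}+\begin{cases}|A|-n-1&\text{on a descending edge,}\\ n-|A|&\text{on an ascending edge.}\end{cases}$$
The sets $A$ and $U$ are determined by strict inequalities, and $\{u,v\}$ is steep for $u\in U$. So $\omega$ is locally constant on the open subset of $\R^N$ formed by the edges of all contours. It vanishes on the last edge.

We claim that $\omega$ strictly decreases at every corner. Away from the leaves of $\Gamma$, the relation of $v$ to a vertex that lies in $U$ on both sides does not change, and there are three cases.
\begin{itemize}
\item Between descending edges, $U$ shrinks weakly and $A$ shrinks strictly.
\item Between ascending edges, $U$ grows weakly and $A$ grows strictly.
\item From an ascending to a descending edge, $U$ is unchanged and the last term of $\omega$ becomes negative.
\end{itemize}
In each case $J$ shrinks weakly and the last term decreases strictly. At a leaf we pass from a descending to an ascending edge, with the same $A$ and $U$. The last term increases by less than $2n$. The set $J$ loses $B\subset U$ and gains $Q\setminus U$. Since $U$ is a final segment, the first term drops by at least $2n$. This proves the claim.

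Let $\phi(\zeta)$ be the integral of $\omega$ along the ray from $\zeta\in\R^N$ in the positive $f_v$-direction. It is continuous by dominated convergence, and linear on cones by Remark \ref{bands}. Let $h'$ be the pullback of a strictly convex function for $\Sigma_{T'}$. A wall of $\Sigma_T$ is either a graph over a maximal cone or a band over a wall. Across the first kind, $h'$ is linear and $\phi$ is strictly convex, by the claim. Across the second kind, $h'$ is strictly convex. So $h'+\epsilon\phi$ is strictly convex for small $\epsilon>0$.
\end{proof}

The obstruction comes from plane geometry. Let $D$ be a convex polygon with rational edge directions. A {\em symmetric probe} \cite{abm} is a chord between interior points of two edges, whose primitive direction pairs to $\pm1$ with the primitive normals of both edges.

\begin{lemma}\label{probes}
Three symmetric probes ending on six distinct edges cannot cross pairwise.
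\end{lemma}

\begin{proof}
Suppose they do, and let $\ell$ be the least of their lattice lengths. Choose integral affine coordinates in which a shortest probe is $[0,\ell]\times\{0\}$, and the inward normals at its ends are $(1,0)$ and $(-1,k)$ with $k\ge0$. Then $D\subset\{0\le x\le\ell+ky\}$.

Each other probe runs from a point $(x,y)$ with $y<0$ to $(x,y)+\ell'(p,q)$, where $\ell'\ge\ell$ and $(p,q)$ is primitive with $q\ge1$. Both $x$ and $\ell+ky-x$ are less than $\ell$ at its lower end and positive at its upper end. Since $p,q$ are integers, this forces $0\le p\le kq$.

The inward normal $(a,b)$ at the lower end lies strictly between $(1,0)$ and $(-1,k)$, so $b\ge1$ and $ka+b\ge1$. Moreover
$$1=ap+bq=q(ka+b)-a(kq-p).$$
So $p/q=0$ if $a>0$, and $p/q=k$ if $a<0$. Number the two probes so that the lower end of the first precedes that of the second, counterclockwise along the boundary below the axis. Convexity gives $a_1/b_1>a_2/b_2$, so $a_1>0$ or $a_2<0$. In either case $p_1/q_1\le p_2/q_2$. But the two probes cross only if $p_1/q_1>p_2/q_2$.
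\end{proof}

\begin{proof}[Proof that (c) implies (a)]
Suppose that (c) holds and $T$ is not aligned. After truncating, we may assume that $V_d$ has at least three parents, not all siblings. In particular $d\ge3$.

{\em Step 1: passage to fans.} Let $\Phi:\ol M_T\to Y^{\ge0}$ be the given diffeomorphism. By the definition of smooth maps in \cite{joyce}, $\Phi$ and its inverse locally pull back monomials to monomials times positive smooth functions. Thus $\Phi$ matches the strata and the monoids of their local models. Near a point of type $\tau$ we get $\log\Phi=\psi_\tau(\log r)+O(1)$, where $\psi_\tau$ is an isomorphism, preserving lattices, from $\sigma_\tau/\R\one$ onto a cone of the fan of $Y$. The strata are connected, so $\psi_\tau$ does not depend on the point. The maps $\psi_\tau$ agree on faces, since each chart meets all coarser strata. They therefore identify $\Met_T/\R\one$, with its lattices, with a projective fan. The same holds for $\pi T$, and under these identifications the forgetful map is linear.

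{\em Step 2: reduction to three points.} Cut $V_{d-2}$ into two intervals, and cut $V_{d-1}$ into three intervals that refine their preimages and each contain a parent. Cut $V_d$ into the three preimages, and leave the other levels whole. These classes are the vertices of a plane tree $\ol T$. Call a pair {\em inner} if it lies in one class, and {\em outer} otherwise.

Consider the ultrametrics that are negative on inner pairs and zero on outer pairs, with steep outer pairs oriented from left to right. One example has value $-1$ on all inner pairs and the left-to-right orientation. Let $\sigma$ be maximal among their cones. In the interior of any cone containing $\sigma$, inner pairs are shorter than linked outer pairs, so the outer part descends to $\Met_{\ol T}$. Conversely, the outer part can be replaced by any element of $\Met_{\ol T}$, after adding a large constant. By maximality, the inner part has the same type as for $\sigma$. So the star of $\sigma$, modulo the span of $\sigma$, is $\Met_{\ol T}/\R\one$ with its lattices. It is again a projective fan. The forgetful map descends to a linear map into the star of the cone containing the image of the interior of $\sigma$. Its fibers are those of $\Met_{\ol T}/\R\one\to\Met_{\pi\ol T}/\R\one$. We may therefore assume that $T=\ol T$, with $V_d=\{1,2,3\}$.

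{\em Step 3: three probes.} Let $h$ be a strictly convex function on the fan. The kernel $H$ of the forgetful map is a plane. It is a union of cones, whose twelve rays are the non-trivial ordered partitions of $V_d$, in the cyclic order
$$1|2|3,\quad 12|3,\quad 2|1|3,\quad 2|13,\quad 2|3|1,\quad 23|1,\quad 3|2|1,\quad 3|12,\quad\dots$$
These rays are the outward normals of the polygon $D=\{m\in H^*:m\le h|_H\}$.

Let $\{i,j,l\}=V_d$, and let $\nu^\pm$ be the primitive vectors on the rays $ij|l$ and $l|ij$. On $\pi T$, give the pair of depth $d-2$ length $-2$, the pair $\{\pi i,\pi j\}$ length $-1$, and the other two pairs length $0$. This ultrametric can be oriented, because $\pi l$ is not a sibling of both $\pi i$ and $\pi j$. Extend it by
$$\lambda(i,j)=s\in(-1,0),\qquad\lambda(i,l)=\lambda(j,l)=t>0,$$
with $i\prec j\prec l$ or $l\prec i\prec j$. These two families lie in maximal cones $\sigma^\pm$, which meet $H$ exactly in the rays of $\nu^\pm$. Their closures share the segment $t=0$, whose direction we denote by $u=\partial_s$. Since lattices are preserved, $(u,\nu^+)$ and $(u,\nu^-)$ are both lattice bases of $H$.

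Let $m^\pm\in D$ be the restriction to $H$ of the linear function that equals $h$ on $\sigma^\pm$. It agrees with $h|_H$ only on the ray of $\nu^\pm$, so it is an interior point of the corresponding edge. The difference $m^+-m^-$ annihilates $u$. Hence the chord from $m^-$ to $m^+$ is a symmetric probe. The three choices of $l$ give probes joining three different pairs of opposite edges of $D$. They cross pairwise, contradicting Lemma \ref{probes}.
\end{proof}

\section{Complex trees of spaces}

Let $M_T(\C)$ be the space of complex functions $x$ that take distinct values on siblings, modulo complex translations and dilations. Define $\ol M_T(\C)$ as in Definition \ref{stabledef}, using unoriented ultrametrics and replacing each sphere by the corresponding complex projective space. Condition (b) now reads $x^A_u\ne x^A_w$ for steep pairs of length $t(A)$.

The proofs in Sections \ref{stable}--\ref{local} use the orientation only to keep track of signs, and the formulas in Proposition \ref{chart} are rational. With the statements about signs omitted, they show that $\rho$ identifies $\ol M_T(\C)$ with the closure of $M_T(\C)$ in a product of projective spaces. They also show that a point of type $\tau$ has a Zariski neighborhood isomorphic to an open subset of $\C^{N-|S|}\times U_\tau$.

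\begin{proof}[Proof of Theorem \ref{complex}]
The analytic closure of $\rho(M_T(\C))$ is its Zariski closure, so $\ol M_T(\C)$ is projective. By the charts it is normal, with toric singularities.

For $d=2$ we use the following results of \cite{bo}: the same set of stable objects is a proper normal variety $Y$, which contains $M_T(\C)$ as a dense open subvariety, and whose analytic topology is that of Gromov convergence. By the complex form of Theorem \ref{embed}, the closure of the diagonal copy of $M_T(\C)$ in $Y\times\ol M_T(\C)$ is the graph of the identity. It maps bijectively and birationally to both factors. By Zariski's main theorem, both projections are isomorphisms.

The real and complex charts are given by the same formulas. So $\ol M_T\to\ol M_T(\C)$ is locally the inclusion
$$\R^{N-|S|}\times U_\tau^{\ge0}\subset\C^{N-|S|}\times U_\tau.$$
At a real point of $\ol M_T(\C)$, the screens recovered from $\rho$ are real, so the chart can be defined over $\R$. The real torus is dense in $U_\tau(\R)$, so the real points of $M_T(\C)$ are dense in the real locus. Each of them lies in $M_T$ for some plane structure on $T$. By compactness, the images cover the real locus.

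If any two vertices of equal depth are siblings, all entries of all $p_e$ are non-negative. Each ray $\rho_{e,e'}$ is then determined by the line it spans, and the map is injective. Otherwise, let $v,w$ have equal depth and different parents. Fix $x\in M_T$, and add $R\in\R$ to $x_u$ for all children $u$ of $\pi v$. This family extends to a morphism $\mathbb P^1\to\ol M_T(\C)$, so its limits there as $R\to\pm\infty$ coincide. Its two limits in $\ol M_T$ are distinct, since they orient $\{v,w\}$ in opposite ways.
\end{proof}

\end{document}
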